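\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bA}{\mathbf A}\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}\newcommand{\fI}{\mathfrak I}
\newcommand{\ri}{\mathrm i}\newcommand{\re}{\mathrm e}
\newcommand{\rd}{\,\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\DtN}{\mathrm{DtN}}
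\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp GMRES iteration counts for Helmholtz preconditioning\\ with nearby coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bA_1$ and $\bA_2$ be finite-element matrices of two nontrapping Helmholtz problems in dimension $d=2,3$, with wavenumber $k$ and with coefficients that differ by $\delta$ in $L^\infty$. How many iterations does GMRES need on $\bA_1^{-1}\bA_2$? Existing theory covers the case when $M:=k\delta$ is below a small constant. We determine the worst-case count for $1\le M\le\delta_0k$, where $\delta_0>0$ is fixed, and find that it depends drastically on the sign of the perturbation. If one medium is everywhere faster than the other, the count is of order $\min\{M^2,Mk^{(d-1)/2}\}$. Without this ordering it is of order $\min\{\re^{\Theta(M)},Mk^{d-1}\}$. The upper bounds allow bounded measurable coefficients and Lipschitz obstacles. The lower bounds concern actual GMRES residuals, for explicit problems on sufficiently fine meshes.

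The question arises in uncertainty quantification, where one factorisation is reused for many random media. The results show that the mean medium can be an exponentially worse preconditioner than a medium lying below all the samples.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $d\in\{2,3\}$ and consider, for $j=1,2$, the equation
\begin{equation}\label{eq:pde}
\nabla\cdot(A_j\nabla u_j)+k^2n_ju_j=-f
\end{equation}
outside a bounded sound-soft obstacle $D_-$. We cut off the exterior domain at an artificial boundary, which carries either the exact Dirichlet-to-Neumann map or an impedance condition. The finite-element matrix of the resulting problem is $\bA_j$; \S\ref{sec:defs} has the details. We call $(A_j,n_j)$ a \emph{medium} and put
\[
\delta:=\max\big\{\|A_1-A_2\|_{L^\infty},\|n_1-n_2\|_{L^\infty}\big\},\qquad M:=k\delta,
\]
where matrices are measured in the spectral norm.

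Graham, Pembery and Spence \cite{GPS21} asked for which $\delta$ the matrix $\bA_1$ is a good preconditioner for $\bA_2$. For nontrapping media they proved that GMRES needs a $k$-independent number of iterations if $M$ is sufficiently small. We study the quantitative form of their question.
\begin{itemize}
\item[Q.] As a function of $k$ and $\delta$, how many iterations does GMRES need on $\bA_1^{-1}\bA_2$?
\end{itemize}
The answer involves a property that no norm of the perturbation detects. We say that the two media are \emph{ordered} if $A_1-A_2$ and $n_2-n_1$ are both $\ge0$ almost everywhere, or both $\le0$ almost everywhere. At a fixed small tolerance, the worst-case counts are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & ordered media & general media\\
\midrule
$M\le1$ & $O(1)$ & $O(1)$\\
$1\le M\le\delta_0k$ & $\Theta\big(\min\{M^2,\,Mk^{(d-1)/2}\}\big)$ & $\Theta\big(\min\{\re^{\Theta(M)},\,Mk^{d-1}\}\big)$\\
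\bottomrule
\end{tabular}
\end{center}

\subsection{Motivation from uncertainty quantification}

A sampling method for the Helmholtz equation with random coefficients solves \eqref{eq:pde} once per sample. Factorising a matrix costs far more than applying a stored factorisation, so one would like to factorise for a few reference media and use these as preconditioners. The customary reference is the mean medium \cite{PuSe}, and the use of several references is explored in \cite{GPS21,vHS}.

For random fluctuations of a fixed size, $M$ grows in proportion to $k$. To decide where the references should be placed, and how many are needed, one must therefore know the cost of GMRES when $M$ is large. We return to this in \S\ref{sec:UQ}.

\subsection{Novelty of the main results}

The closest earlier results are those of \cite{GGS15} on adding absorption, of \cite{GPS21}, and of Spence \cite{Sp25}, who weakens the assumptions on the mesh and also treats Maxwell's equations. All of them bound GMRES by showing $\|\mathbf I-\bA_1^{-1}\bA_2\|<1$, which confines them to small $M$. The sharpness result in \cite{GPS21} concerns the difference of the two PDE solutions rather than GMRES. In \cite{vHS}, iteration counts are estimated by regression. We know of no earlier $k$-explicit answer to Q for large $M$.

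For a homogeneous reference medium, the preconditioned equation is the Lippmann--Schwinger equation. There it is known that a contrast of one sign puts the spectrum in a half-plane, so that a suitably relaxed Born series converges \cite{KRB,KT}; the paper \cite{KT} also uses formal WKB approximations of the eigenvalues for radial media. These works do not give $k$-explicit iteration counts. Such counts are studied in \cite{MGSS} for boundary integral equations with trapping.

Our proofs borrow the following.
\begin{itemize}
\item The upper bounds use Moret's singular-value estimate for GMRES \cite{Mo}, the error bound for the Arnoldi approximation of the exponential in \cite{JAK}, and the Newton--Schulz iteration along a homotopy \cite{Pan}. The time average in Lemma \ref{lem:ordered} resembles the filtering in \cite{AGR}, although our evolution is generated by the preconditioned operator. Spectral sets \cite{CG} are another way to treat fields of values that contain zero.
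\item The lower bounds are guided by the principle, due to Rakhmanov \cite{Ra} and applied to Krylov methods in \cite{BK}, that a discrete set acts like a continuum on polynomials whose zeros are sparser than its points. We need a non-asymptotic version for a two-dimensional cloud of eigenvalues and prove it directly (Lemma \ref{lem:barrier}). The step from polynomials to a right-hand side adapts the duality argument for normal matrices \cite{GG}.
\end{itemize}

\paragraph{Outline of the paper.} The results are in \S\ref{sec:results}. The definitions and hypotheses they use are in \S\ref{sec:defs} and \S\ref{sec:conds}. We prove the upper bounds in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lower}.

\section{Statement of the main results}\label{sec:results}

Let $\cN(\eps)$ be the number of iterations that GMRES needs on $\bA_1^{-1}\bA_2$ to reduce the residual by the factor $\eps\in(0,1)$, for the worst right-hand side. Residuals are measured in the norm
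\[
\|v\|_{H^1_k}^2:=\|\nabla v\|_{L^2}^2+k^2\|v\|_{L^2}^2
\]
of the corresponding finite-element function, as in the weighted GMRES of \cite{GPS21}. For $1\le t\le2$ put
\[
(A_t,n_t):=(2-t)(A_1,n_1)+(t-1)(A_2,n_2).
\]

We use three hypotheses on a medium. Informally, Condition \ref{c:nt} says that it is nontrapping, Condition \ref{c:stab} that its discretisation has the stability of a nontrapping problem, and Condition \ref{c:acc} that the mesh is fine enough for quasi-optimality. Conditions \ref{c:nt} and \ref{c:acc} together imply Condition \ref{c:stab}.

\subsection{Upper bounds}

The constants in the next two theorems depend only on the geometry, the bounds on the coefficients, and the constants in the Conditions assumed. In particular they do not depend on $k$, $\delta$, $h$ or $\eps$.

\begin{theorem}[Answer to Q: ordered media]\label{thm:ordered}
Suppose that the two media are ordered and that both satisfy Condition \ref{c:stab}. Then
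\begin{equation}\label{eq:ord1}
\cN(\eps)\le C(1+M)^2\log(2/\eps).
\end{equation}
If, in addition, $(A_1,n_1)$ satisfies Conditions \ref{c:nt} and \ref{c:acc}, then
\begin{equation}\label{eq:ord2}
\cN(\eps)\le C(1+M)\,k^{(d-1)/2}\log(2/\eps).
\end{equation}
\end{theorem}

\begin{theorem}[Answer to Q: general media]\label{thm:general}
If $(A_t,n_t)$ satisfies Condition \ref{c:stab} for every $t\in[1,2]$, with one constant $C_{\rm stab}$, then
\begin{equation}\label{eq:gen1}
\cN(\eps)\le2^{\lceil5C_{\rm stab}M\rceil}\,\lceil\log_8(1/\eps)\rceil .
\end{equation}
There is $\delta_*>0$ such that, if $\delta\le\delta_*$ and the two media satisfy Conditions \ref{c:nt} and \ref{c:acc}, then
\begin{equation}\label{eq:gen2}
\cN(\eps)\le CMk^{d-1}+\log_2(2/\eps).
\end{equation}
\end{theorem}

Three comments are in order.
\begin{itemize}
\item[(a)] By \eqref{eq:gen1}, $k$-independent convergence needs $M$ only to be bounded, not small.
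\item[(b)] The bounds also hold for right preconditioning. When $A_1=A_2$ they hold for standard (Euclidean) GMRES too. See Remark \ref{rem:variants}.
\item[(c)] The same remark covers the Lippmann--Schwinger equation. For a fixed nontrapping refractive index whose contrast has one sign, GMRES in $L^2$ needs $O(k^{(d+1)/2}\log(2/\eps))$ iterations.
\end{itemize}

\subsection{How sharp are Theorems \ref{thm:ordered} and \ref{thm:general}?}

All four bounds are attained, for either choice of the boundary operator $T$, by smooth radial perturbations of $n$. Write $B_R$ for the ball of radius $R$ about the origin.

\begin{definition}[Model problems]\label{def:model}
Let $D_-=B_{1/2}$ and choose one of the following.
\begin{itemize}
\item[(I)] $T=\ri k$ on $\partial B_1$, and $n_1=n_0:=1$.
\item[(II)] $T=\DtN$ on $\partial B_2$, with $n_1=n_0:=1/4$ in $B_1$ and $n_1=1$ outside $B_1$.
\end{itemize}
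Let $V\in C_c^\infty((1/2,1))$ be real with $\max|V|=1$, and put $n_2:=n_1+\delta V(|\bx|)$. If $d=2$, let $A_1=A_2=I$. If $d=3$, let
\[
A_1=A_2=I+\kappa k^{-1}\psi(|\bx|)\,(\mathbf e_3\times\bx)(\mathbf e_3\times\bx)^T .
\]
Here $\kappa>0$ is a constant, and $\psi\in C_c^\infty((1/2,1))$ is a fixed nonnegative, nonzero function supported to the right of $\supp V$.
\end{definition}

The small anisotropy for $d=3$ serves only to split the multiple eigenvalues caused by spherical symmetry. Define
\[
P_V(\ell):=\frac12\int_{1/2}^1\frac{V(r)\rd r}{(n_0-\ell^2/r^2)^{1/2}},\qquad0<\ell<\sqrt{n_0}/2 .
\]
Up to a constant factor, this is the integral of $V$ along the ray of angular momentum $\ell$. Thus $P_V$ takes both signs when the perturbation delays some rays and advances others.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix a model problem with $P_V\not\equiv0$ and, if $d=3$, with $\kappa$ sufficiently large. There are positive constants $c,\eps_0,\delta_0,M_0,k_1$ with the following property. Let $k\ge k_1$ and $M_0\le M\le\delta_0k$, and let $h$ be sufficiently small, depending on $k$ and $\delta$. Then all the media $(A_t,n_t)$ satisfy Conditions \ref{c:nt}--\ref{c:acc} with constants independent of $k,\delta,h,t$, and
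\begin{equation}\label{eq:low1}
\cN(\eps_0)\ge c\min\{M^2,\,Mk^{(d-1)/2}\}.
\end{equation}
If $P_V$ takes both signs, then also
\begin{equation}\label{eq:low2}
\cN(\eps_0)\ge c\min\{\re^{cM},\,Mk^{d-1}\}.
\end{equation}
\end{theorem}

Any $V\ge0$ gives ordered media with $P_V>0$. For an example of \eqref{eq:low2}, take nonnegative bumps $V_1,V_2$ with $\supp V_1$ to the left of $\supp V_2$. The logarithmic derivative of $P_{V_i}$ with respect to $\ell^2$ is an average of $\frac12(n_0r^2-\ell^2)^{-1}$ over $\supp V_i$. Hence $P_{V_1}/P_{V_2}$ is strictly increasing, and a suitable linear combination of $V_1$ and $V_2$ has the required property.

Taking $\delta_0\le\delta_*$ and combining the three theorems gives the following.

\begin{corollary}[Perturbations of size $k^{-\beta}$]\label{cor:beta}
Let $\delta=\delta_0k^{-\beta}$ and fix $\eps\le\eps_0$. For the model problems on sufficiently fine meshes, $\cN(\eps)$ is bounded as $k\to\infty$ if $\beta\ge1$. If $0\le\beta<1$, then
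\[
\cN(\eps)=\Theta\big(k^{\min\{2-2\beta,\,(d+1)/2-\beta\}}\big)\ \text{ if }V\ge0,
\qquad
\cN(\eps)=\Theta\big(k^{d-\beta}\big)\ \text{ if $P_V$ takes both signs}.
\]
\end{corollary}

So the exponent of $k$ is continuous at $\beta=1$ for ordered media, while in general it jumps from $0$ to $d-1$.

Theorem \ref{thm:lower} shows that the upper bounds, which are uniform in the mesh, the media and the data, cannot be improved. It does not say that every pair of media or every right-hand side is this slow. We also do not quantify how fine the mesh must be, and the constants in the exponents of \eqref{eq:gen1} and \eqref{eq:low2} differ.

\subsection{Implications for uncertainty quantification}\label{sec:UQ}

Take a model problem in which $P_V$ has both signs, and consider the random index
\[
n(\omega)=n_1+y(\omega)\,\delta V,\qquad y\text{ uniform on }[-1,1].
\]
Its mean is $n_1$. With the mean as preconditioner, every sample with $|y|\ge1/2$ obeys a lower bound of the form \eqref{eq:low2}.

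Now use instead the reference index $n_1-\delta\widetilde V$, where $\widetilde V\in C_c^\infty((1/2,1))$ and $|V|\le\widetilde V\le1$. For small $\delta$ this medium satisfies the Conditions by \S\ref{sec:hold}. It may be twice as far from a sample as the mean is, but it is ordered with respect to all samples, so Theorem \ref{thm:ordered} applies. For $d=3$ and $\delta=k^{-9/10}$, the worst-case count drops from order $k^{21/10}$ to $O(k^{1/5})$, at no extra cost.

In general, a budget of $m$ iterations lets one factorisation serve ordered media up to a distance of order $\sqrt m/k$. Without ordering, and for $m\le k^{d-1}$, the distance that can be guaranteed is only of order $(\log m)/k$. This favours references that lie below, or above, the samples they serve.

The experiments in \cite{GPS21} that perturb $n$ use sign-changing perturbations with $\delta\le\frac12k^{-\beta}$ and $k\le200$. They show flat iteration counts for $\beta\ge0.8$ and growth for $\beta\le0.5$. In the first range $M<1.5$ throughout, so flat counts are consistent with our results. Those experiments are on a square, to which Theorem \ref{thm:lower} does not literally apply.

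\section{Definitions of the boundary value problem, its discretisation, and the iteration count}\label{sec:defs}

Let $D_-$ be a bounded Lipschitz open set, possibly empty, with connected exterior. Let $\widetilde D\supset\overline{D_-}$ be a bounded Lipschitz domain and $D:=\widetilde D\setminus\overline{D_-}$. Fix a compact set $\mathcal S$ with $\overline{D_-}\subset\mathcal S\subset\widetilde D$. Fix $k_0\ge1$; throughout, $k\ge2k_0$.

A \emph{medium} is a pair of measurable functions $A$ (real symmetric) and $n$ (real) with
\[
0<A_{\min}\le A\le A_{\max},\qquad0<n_{\min}\le n\le n_{\max},\qquad(A,n)=(I,1)\text{ outside }\mathcal S .
\]
Let $\cH$ be the space of functions in $H^1(D)$ that vanish on $\partial D_-$, with the $H^1_k$ norm. Let $\cH^*$ be its antidual, with norm $\|\cdot\|_*$. Given $F\in\cH^*$, we seek $u\in\cH$ such that
\begin{equation}\label{eq:vp}
a(u,v):=\int_D\big(A\nabla u\cdot\nabla\overline v-k^2nu\overline v\big)-\langle Tu,v\rangle_{\partial\widetilde D}=F(v)\quad\text{for all }v\in\cH .
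\end{equation}
Either $T=\ri k$, or $\widetilde D$ is a ball and $T=\DtN$ is the outgoing Dirichlet-to-Neumann map of $\Delta+k^2$. In both cases $a$ is bounded on $\cH$ uniformly in $k$, and
\begin{equation}\label{eq:T}
a(u,v)=a(\overline v,\overline u),\qquad\Re\langle Tv,v\rangle\le0\le\Im\langle Tv,v\rangle;
\end{equation}
see \cite[\S3]{MS10}. We identify $f\in L^2(D)$ with the functional $v\mapsto\int_Df\overline v$, and write $a_t$ for the form of the medium $(A_t,n_t)$.

Let $V_h\subset\cH$ be conforming finite-element spaces with real bases $\{\phi_i\}$, such that $\dist(v,V_h)\to0$ as $h\to0$ for each $v\in\cH$. The Galerkin solution $u_h\in V_h$ satisfies \eqref{eq:vp} for all $v\in V_h$, and $(\bA_j)_{il}:=a_j(\phi_l,\phi_i)$.

For an operator $\cC$ on a Hilbert space, the worst-case relative residual after $m$ steps of GMRES is
\[
\varrho_m(\cC):=\sup_{f\ne0}\ \min\big\{\|p(\cC)f\|/\|f\|:\ p\text{ a polynomial},\ \deg p\le m,\ p(0)=1\big\}.
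\]
Then $\cN(\eps)$ is the least $m$ with $\varrho_m(\bA_1^{-1}\bA_2)\le\eps$, where the matrix acts on $V_h$ with the $H^1_k$ norm. Multiplying polynomials gives
\begin{equation}\label{eq:restart}
\varrho_{m+m'}\le\varrho_m\varrho_{m'} .
\end{equation}

\section{Conditions \ref{c:nt}, \ref{c:stab} and \ref{c:acc}}\label{sec:conds}

\subsection{Definitions of the conditions}

\begin{condition}[Nontrapping bound]\label{c:nt}
At every wavenumber $\lambda\ge k_0$ and for every $f\in L^2(D)$, problem \eqref{eq:vp} with data $f$ has a unique solution, and $\|u\|_{H^1_\lambda}\le C_{\rm bound}\|f\|_{L^2}$.
\end{condition}

\begin{condition}[Discrete stability]\label{c:stab}
At the wavenumber $k$ and for every $F\in\cH^*$, the Galerkin solution exists, is unique, and satisfies $\|u_h\|_{H^1_k}\le C_{\rm stab}\,k\|F\|_*$.
\end{condition}

\begin{condition}[Discrete accuracy]\label{c:acc}
At the wavenumber $k$ and for every $F\in\cH^*$, both $u$ and $u_h$ exist, are unique, and satisfy $\|u-u_h\|_{H^1_k}\le C_{\rm FEM}\|F\|_*$.
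\end{condition}

\subsection{When do the conditions hold?}\label{sec:hold}

\paragraph{Condition \ref{c:nt}.} This is the nontrapping condition of \cite{GPS21}. By \cite[Theorem 2.5 and Appendix A]{GPS19}, it holds when $D_-$ and $\widetilde D$ are balls about the origin, $A$ and $n$ are Lipschitz, and
\begin{equation}\label{eq:mor}
A-(\bx\cdot\nabla)A\ge\mu_1>0,\qquad n+\bx\cdot\nabla n\ge\mu_2>0 .
\end{equation}
The constant depends only on $\mu_1,\mu_2,k_0$, the geometry and the coefficient bounds. The class \eqref{eq:mor} is convex, so it contains the segment between any two of its members.

For small $\delta$ and large $k$, the media of model problem (I) satisfy \eqref{eq:mor} with $\mu_1=\mu_2=1/8$. So do those of (II), once the jump at $|\bx|=1$ is replaced by an increasing ramp. As the ramp narrows, weak limits give a solution with the same bound for every $f$, and the Fredholm alternative gives uniqueness. Hence the model problems satisfy Condition \ref{c:nt} uniformly.

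\paragraph{Conditions \ref{c:stab} and \ref{c:acc}.} Assume Condition \ref{c:nt} and let $R:F\mapsto u$ be the solution operator. By \eqref{eq:T}, the form $a(u,v)+2k^2(nu,v)_{L^2}$ is coercive uniformly in $k$. If $u_+$ solves the corresponding problem with data $F$, then $\|u_+\|_{H^1_k}\le C\|F\|_*$ and $u=u_++R(2k^2nu_+)$. Therefore
\begin{equation}\label{eq:dual}
\|RF\|_{H^1_k}\le Ck\|F\|_*,\qquad\dist(RF,V_h)\le C(1+k\eta_h)\|F\|_*,
\end{equation}
where $\eta_h:=\sup\{\dist(Rf,V_h):\|f\|_{L^2}=1\}$. The first bound shows that Condition \ref{c:acc} implies Condition \ref{c:stab}.

If $k\eta_h$ is below a $k$-independent constant, the Schatz argument shows that $u_h$ exists, is unique, and satisfies $\|u-u_h\|_{H^1_k}\le C\dist(u,V_h)$ \cite[\S4]{MS10}. The second bound in \eqref{eq:dual} then gives Condition \ref{c:acc}. For fixed $k$ we have $\eta_h\to0$ by compactness, so all sufficiently fine meshes qualify. For elements of degree $\mathsf p$ and sufficiently regular problems, it is enough that $k(hk)^{\mathsf p}$ be small \cite{CN}. For such problems Condition \ref{c:stab} already holds when $k(hk)^{2\mathsf p}$ is small \cite{Sp25}.

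\section{Proofs of Theorems \ref{thm:ordered} and \ref{thm:general}}\label{sec:upper}

\subsection{Preliminary results}\label{sec:prelim}

Give $V_h$ the $H^1_k$ inner product and define $\cA_t$ by $(\cA_tu,v)=a_t(u,v)$. Put
\[
\cR_t:=\cA_t^{-1},\qquad\cW:=\cA_1-\cA_2,\qquad\cE:=\cR_1\cW,\qquad\cC:=I-\cE,\qquad\Lambda:=C_{\rm stab}M .
\]
The matrix of $\cC$ is $\bA_1^{-1}\bA_2$. The operator $\cW$ is self-adjoint with $\|\cW\|\le\delta$, and it is semidefinite if the media are ordered. By \eqref{eq:T}, $\Im(\cR_1g,g)\ge0$ for all $g$. For the values of $t$ at which Condition \ref{c:stab} holds,
\begin{equation}\label{eq:ids}
\|\cR_t\|\,\|\cW\|\le\Lambda,\qquad\big(I-(t-1)\cE\big)^{-1}\cR_1=\cR_t,\qquad\cC^{-1}=I+\cR_2\cW .
\end{equation}

We write $s_j(\cdot)$ for singular values (approximation numbers) in decreasing order, and $\cK_m(\cB,g):=\operatorname{span}\{g,\dots,\cB^{m-1}g\}$. Part (i) of the next lemma rests on \cite[Theorem 1]{JAK}, and part (ii) is from \cite{Mo}. We include the short proofs.

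\begin{lemma}\label{lem:arnoldi}
Let $\cB$ be a bounded operator on a Hilbert space.

(i) If $\Im(\cB g,g)\ge0$ for all $g$, then for $t\ge0$ we have $\|\re^{\ri t\cB}\|\le1$ and
\[
\dist\big(\re^{\ri t\cB}g,\cK_m(\cB,g)\big)\le\frac{t^m}{m!}\prod_{j=1}^ms_j(\cB)\,\|g\|.
\]

(ii) If $I-\cB$ is invertible, then $\varrho_m(I-\cB)\le\prod_{j=1}^ms_j(\cB)\,s_j\big((I-\cB)^{-1}\big)$.
\end{lemma}

\begin{proof}
The bound $\|\re^{\ri t\cB}\|\le1$ follows by differentiating $\|\re^{\ri t\cB}g\|^2$. Run the Arnoldi process from a unit vector $g$. If it breaks down within $m$ steps, the distance in (i) and the residual in (ii) vanish. Otherwise it gives orthonormal vectors $v_1=g,\dots,v_{m+1}$ and numbers $h_j=(\cB v_j,v_{j+1})>0$. The matrix $[(\cB v_j,v_{i+1})]_{i,j=1}^m$ is triangular, so its determinant gives $h_1\cdots h_m\le\prod_{j\le m}s_j(\cB)$.

(i) Let $H_m:=[(\cB v_j,v_i)]_{i,j=1}^m$ and $y(t):=\sum_i(\re^{\ri tH_m})_{i1}v_i\in\cK_m(\cB,g)$. Then
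\[
y'-\ri\cB y=-\ri h_m(\re^{\ri tH_m})_{m1}v_{m+1}.
\]
The entry $(\re^{\ri tH_m})_{m1}$ equals $h_1\cdots h_{m-1}$ times the divided difference of $\re^{\ri tz}$ at the eigenvalues of $H_m$. These lie in $\Im z\ge0$, so the divided difference has modulus at most $t^{m-1}/(m-1)!$ by the Hermite--Genocchi formula. Duhamel's formula gives the claim.

(ii) Put $w_j:=(I-\cB)v_j$. The residual is the ratio of the volumes spanned by $v_1,w_1,\dots,w_m$ and by $w_1,\dots,w_m$. The first volume is $h_1\cdots h_m$, and the second is at least $\prod_{j\le m}s_j((I-\cB)^{-1})^{-1}$.
\end{proof}

\subsection{The main ingredients, and the proofs of the theorems assuming them}

\begin{lemma}[GMRES for a semidefinite perturbation]\label{lem:ordered}
Suppose that $\cW$ is semidefinite and that \eqref{eq:ids} holds for $t=1,2$. Let $\cB:=|\cW|^{1/2}\cR_1|\cW|^{1/2}$ and $\tau:=192(1+\Lambda)$. Then
\[
\varrho_{m+1}(\cC)\le\frac14+\tau^4\,\frac{\tau^m}{m!}\prod_{j=1}^ms_j(\cB).
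\]
\end{lemma}

\begin{lemma}[Singular values]\label{lem:sv}
Suppose that $(A_t,n_t)$ satisfies Conditions \ref{c:nt} and \ref{c:acc}. Then the $j$th singular values of $\cR_t\cW$ and of $|\cW|^{1/2}\cR_t|\cW|^{1/2}$ (the latter when $\cW$ is semidefinite) are at most $b_0+b_1/j$, where $b_0=C\delta$ and $b_1=CMk^{d-1}$.
\end{lemma}

We shall use the elementary inequality
\begin{equation}\label{eq:prod}
\prod_{j=1}^m\Big(b_0+\frac{b_1}j\Big)\le\frac{(b_0m+b_1)^m}{m!}\le\Big(\re\Big(b_0+\frac{b_1}m\Big)\Big)^m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Since $s_j(\cB)\le\Lambda$, the quantity $\frac{\tau^m}{m!}\prod_js_j(\cB)$ is at most $2^{-m}$ when $m\ge2\re\tau\Lambda$. Under the additional hypotheses, Lemma \ref{lem:sv} and \eqref{eq:prod} bound it by
\[
\Big(\frac{\re^2\tau}m\Big(b_0+\frac{b_1}m\Big)\Big)^m,
\]
which is at most $2^{-m}$ when $m\ge4\re^2\tau b_0$ and $m^2\ge4\re^2\tau b_1$. Also $\tau^42^{-m}\le1/4$ when $m\ge\tau$.

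By Lemma \ref{lem:ordered}, $\varrho_{m+1}\le1/2$ for some $m\le C(1+M)^2$ in the first case, and for some $m\le C(1+M)k^{(d-1)/2}$ in the second. Now apply \eqref{eq:restart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $\cC_t:=I-(t-1)\cE$. Suppose that $Q$ is a polynomial in $\cE$ of degree less than $N$ such that $G:=I-Q\cC_t$ has norm at most $1/8$. For $t=1$ we can take $Q=I$ and $N=1$.

By \eqref{eq:ids}, $Q\cE=(I-G)\cR_t\cW$, which has norm at most $9\Lambda/8$. If $0\le(t'-t)\Lambda\le1/5$, then
\[
G':=I-Q\cC_{t'}=G+(t'-t)Q\cE\quad\text{satisfies}\quad\|G'\|\le\tfrac18+\tfrac9{40}=0.35 .
\]
The polynomial $Q':=(I+G')Q$ has degree less than $2N$, and $I-Q'\cC_{t'}=(G')^2$ has norm at most $1/8$. After $\lceil5\Lambda\rceil$ such steps we reach $t=2$. Hence $\varrho_m\le1/8$ for $m=2^{\lceil5\Lambda\rceil}$, and \eqref{eq:gen1} follows from \eqref{eq:restart}.

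For \eqref{eq:gen2}, Lemma \ref{lem:sv} and \eqref{eq:ids} give $s_j(\cE)\le b_0+b_1/j$ and $s_j(\cC^{-1})\le1+b_0+b_1/j$. Choose $\delta_*$ so that $b_0\le1/40$. For $m\ge40b_1$, Lemma \ref{lem:arnoldi}(ii) and \eqref{eq:prod} give $\varrho_m\le(\re^2\cdot\frac1{20}\cdot\frac{21}{20})^m\le2^{-m}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ordered}}

Suppose first that $\cW\ge0$. Then $\Im(\cB g,g)\ge0$, and comparing power series gives
\begin{equation}\label{eq:exp}
\frac{\mathrm d}{\mathrm dt}\re^{\ri t\cE}=\ri\,\cR_1\cW^{1/2}\re^{\ri t\cB}\cW^{1/2}.
\end{equation}
Put $U(t):=\re^{-\ri t\cC}=\re^{-\ri t}\re^{\ri t\cE}$ and $\Psi(t):=1-3(t/\tau)^2+2(t/\tau)^3$. Given $f$, define
\[
x:=\ri\int_0^\tau\Psi(t)U(t)f\rd t .
\]
We show that $x$ nearly solves $\cC x=f$, and that it is close to the Krylov space.

\emph{The residual of $x$.} We have $U'=-\ri\,\cC U$, $\Psi(0)=1$ and $\Psi(\tau)=\Psi'(0)=\Psi'(\tau)=0$. Two integrations by parts give
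\[
f-\cC x=-\int_0^\tau\Psi'Uf\rd t=\ri\int_0^\tau\Psi''(t)\,\re^{-\ri t}Z(t)f\rd t,\qquad Z(t):=\cC^{-1}\re^{\ri t\cE}.
\]
By \eqref{eq:ids}, $\|Z(0)\|\le1+\Lambda$. Since $\cC^{-1}\cR_1=\cR_2$, \eqref{eq:exp} gives $\|Z'(t)\|\le\Lambda$.

Let $\theta(s):=\int_s^\tau\Psi''(t)\re^{-\ri t}\rd t$. One more integration by parts shows $|\theta|\le24\tau^{-2}$ on $[0,\tau]$. Therefore
\[
\|f-\cC x\|=\Big\|\theta(0)Z(0)f+\int_0^\tau\theta Z'f\rd s\Big\|\le\frac{24(1+\Lambda+\tau\Lambda)}{\tau^2}\|f\|\le\frac14\|f\|.
\]

\emph{The distance to the Krylov space.} The operator $\cR_1\cW^{1/2}$ maps $\cK_m(\cB,\cW^{1/2}f)$ into $\cK_{m+1}(\cC,f)$. Integrating \eqref{eq:exp} and using Lemma \ref{lem:arnoldi}(i), we find for $0\le t\le\tau$ that
\[
\dist\big(U(t)f,\cK_{m+1}(\cC,f)\big)\le\tau\Lambda\,\frac{\tau^m}{m!}\prod_{j=1}^ms_j(\cB)\,\|f\|.
\]
As $0\le\Psi\le1$, the distance from $x$ is at most $\tau$ times this bound. The lemma follows because $\|\cC\|\tau^2\Lambda\le\tau^4$.

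If $\cW\le0$, take instead $U(t):=\re^{\ri t\cC}=\re^{\ri t}\exp(\ri t\cR_1|\cW|)$ and $x:=-\ri\int_0^\tau\Psi Uf\rd t$. The argument is the same. \qed

\subsection{Proof of Lemma \ref{lem:sv}}

We drop the index $t$. Let $\mathbb T$ be the torus obtained from an open cube containing the closure of $\widetilde D$. Extend the medium by $(I,1)$, and let $H:=-n^{-1}\nabla\cdot A\nabla$ on $\Omega:=\mathbb T\setminus\overline{D_-}$, with a Dirichlet condition on $\partial D_-$. This operator is self-adjoint in $L^2(\Omega,n\rd\bx)$; call its eigenvalues $\lambda_j^2$.

Fix $\chi\in C_c^\infty(\widetilde D)$ equal to $1$ near $\mathcal S$. Fix $\chi_1\in C^\infty(\mathbb T)$ equal to $0$ near $\mathcal S$ and to $1$ near $\supp(1-\chi)$. Both take values in $[0,1]$.

The first step shows that the nontrapping bound alone gives a sharp bound on the eigenvalues of $H$ in short intervals, with no smoothness.

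\paragraph{Step 1.} \emph{There is $\eta\in(0,1]$ such that $\#\{j:|\lambda_j-\lambda|\le\eta\}\le C\lambda^{d-1}$ for all $\lambda\ge k_0$.}

Let $v$ lie in the span of the corresponding eigenfunctions, and write $\|\cdot\|$ for the $L^2$ norm. Then $\|(H-\lambda^2)v\|\le C\eta\lambda\|v\|$ and $\|\nabla v\|\le C\lambda\|v\|$. For $\phi\in\{\chi,\chi_1\}$,
\begin{equation}\label{eq:comm}
(\nabla\cdot A\nabla+\lambda^2n)(\phi v)=-\phi n(H-\lambda^2)v+[\Delta,\phi]v .
\end{equation}
The function $\chi v$ vanishes near $\partial\widetilde D$, so Condition \ref{c:nt} applies to it. Since $\|[\Delta,\chi]v\|\le C\|\chi_1v\|_{H^1_\lambda}$,
\[
\lambda\|v\|\le\lambda\|\chi v\|+\lambda\|\chi_1v\|\le C\eta\lambda\|v\|+C\|\chi_1v\|_{H^1_\lambda}.
\]
For small $\eta$ this gives $\lambda\|v\|\le C\|\chi_1v\|_{H^1_\lambda}$.

Next, \eqref{eq:comm} with $\phi=\chi_1$ gives $\|(\Delta+\lambda^2)(\chi_1v)\|\le C\lambda\|v\|$ on $\mathbb T$. Suppose that the Fourier coefficients of $\chi_1v$ vanish at all frequencies $\xi$ with $||\xi|-\lambda|\le L$. Then
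\[
\|\chi_1v\|_{H^1_\lambda}\le L^{-1}\|(\Delta+\lambda^2)(\chi_1v)\|\le CL^{-1}\lambda\|v\|,
\]
and for a large fixed $L$ this forces $v=0$. The dimension of the span is thus at most the number of these frequencies, which is $O(\lambda^{d-1})$.

\paragraph{Step 2.} \emph{The operator $\chi R:\cH^*\to\cH$ satisfies $s_j(\chi R)\le C(1+k^d/j)$.}

Let $u=RF$ and $\varphi\in H^1_0(\Omega)$. Testing \eqref{eq:vp} with $\chi\varphi$ gives
\[
\int_\Omega\big(A\nabla(\chi u)\cdot\nabla\overline\varphi-(k^2+\ri k)n\chi u\overline\varphi\big)
=F(\chi\varphi)+\int_\Omega\big(u\nabla\chi\cdot\nabla\overline\varphi-\overline\varphi\,\nabla\chi\cdot\nabla u-\ri kn\chi u\overline\varphi\big).
\]
The last integral is at most $Ck^{-1}\|u\|_{H^1_k}\|\varphi\|_{H^1_k}$. By \eqref{eq:dual}, the whole right-hand side is at most $C\|F\|_*\|\varphi\|_{H^1_k}$. So $\chi R$ factors, through uniformly bounded maps, through the resolvent $(H-k^2-\ri k)^{-1}$ acting from the antidual of $H^1_0(\Omega)$ to $H^1_0(\Omega)$.

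In the norm $((H+k^2)v,v)^{1/2}$, which is uniformly equivalent to the $H^1_k$ norm, the singular values of this resolvent are
\[
\frac{\lambda_j^2+k^2}{|\lambda_j^2-k^2-\ri k|}.
\]
If one of them exceeds $s\ge3$, then $|\lambda_j-k|<(\lambda_j+k)/s$. This forces $k/2<\lambda_j<2k$, $|\lambda_j-k|<3k/s$ and $s<5k$. By Step 1, at most $C(1+k/s)k^{d-1}\le C'k^d/s$ singular values exceed $s$, which proves the claim.

\paragraph{Step 3.} For $g\in V_h$, the function $\cR g$ is the Galerkin solution with data $F=(g,\cdot)_{H^1_k}$, and $\|F\|_*=\|g\|_{H^1_k}$. Condition \ref{c:acc} and Step 2 give $s_j(\chi\cR)\le C(1+k^d/j)$.

The two media agree outside $\mathcal S$. Hence $\|\cW v\|_{H^1_k}\le\delta\|\chi v\|_{H^1_k}$ and, when $\cW$ is semidefinite, $\||\cW|^{1/2}v\|_{H^1_k}\le\delta^{1/2}\|\chi v\|_{H^1_k}$. This proves the stated bound for $\cW\cR$ and for $|\cW|^{1/2}\cR|\cW|^{1/2}$. Finally, by \eqref{eq:T}, $(\cR\cW)^*$ is the complex conjugate of $\cW\cR$, so these two operators have the same singular values. \qed

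\begin{remark}[Right preconditioning and other norms]\label{rem:variants}
As observed in \cite{FLT}, $\varrho_m(\cC)=\varrho_m(\cC^*)$. Indeed, $\varrho_m(\cC)$ is the supremum of $|(f,g)|$ over unit vectors with $(\cC^jf,g)=0$ for $1\le j\le m$. The complex conjugate of $\cC^*$ is $\cA_2\cA_1^{-1}$, which represents $\bA_2\bA_1^{-1}$ in the norm dual to $H^1_k$. So right preconditioning in that norm has the same $\cN(\eps)$.

If $A_1=A_2$, we may instead give $V_h$ the $L^2$ norm. Let $\cW$ be multiplication by $n_2-n_1$ followed by $L^2$ projection, and let $\cR_t$ be $k^2$ times the Galerkin solution operator for $L^2$ data. The properties in \S\ref{sec:prelim} and Lemma \ref{lem:sv} still hold, because $\|f\|_*\le k^{-1}\|f\|_{L^2}$ and $\|u\|_{L^2}\le k^{-1}\|u\|_{H^1_k}$. Both theorems therefore hold in $L^2$. For nodal bases of fixed degree on quasi-uniform meshes they then hold in the Euclidean norm, with $\eps$ changed by a constant factor.

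The $L^2$ argument also applies with no discretisation, and then needs only Condition \ref{c:nt}. With $D_-=\emptyset$, $T=\DtN$ and $n_1=1$, the operator $\cC$ is the Lippmann--Schwinger operator.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The assertion about the Conditions was shown in \S\ref{sec:hold}. Constants may now depend on the model problem, but not on $k$ or $\delta$. We work with the undiscretised operator
\[
\cC:=I-k^2R_1(n_2-n_1)\quad\text{on }\cH,
\]
where $R_1$ is the solution operator of the first medium, and pass to $V_h$ at the end.

For $z\ne0$, the equation $\cC u=(1-1/z)u$ says that $u$ solves \eqref{eq:vp} with $F=0$ and with the complex index $n_1+z\delta V$. Such solutions appear when amplification along a ray balances the loss at $|\bx|=1$. This happens at distance of order $1/M$ from the real $z$-axis, on a side determined by the sign of $P_V$.

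\subsection{The main ingredients}

Let $\Sigma\subset\{+,-\}$ be the set of signs taken by $-P_V$.

\begin{lemma}[Clouds of eigenvalues]\label{lem:cloud}
There are constants $s_0\in(0,1/8]$ and $\delta_0>0$, and for each $\varsigma\in\Sigma$ a number $y_\varsigma$ of sign $\varsigma$, with the following property. For large $k$ and $1\le M\le\delta_0k$, there are disjoint finite index sets $\fI_\varsigma$ and pairs $(z_\alpha,u_\alpha)$ with $\cC u_\alpha=(1-1/z_\alpha)u_\alpha$, such that:
\begin{itemize}
\item[(a)] if $|\Re z_*|\le3$, $|M\Im z_*-y_\varsigma|\le8s_0$ and $k^{-1/10}\le s\le s_0$, then at least $cs^2k^{d-1}$ indices $\alpha\in\fI_\varsigma$ satisfy $|z_\alpha-z_*|\le s/M$;
\item[(b)] if $z_*\in\mathbb C$ and $0<s\le1$, then at most $C(1+ks)^{d-1}$ indices $\alpha\in\fI_\varsigma$ satisfy $|z_\alpha-z_*|\le s/M$;
\item[(c)] $\|u_\alpha\|_{H^1_k}\le Ck$, and $\|\sum c_\alpha u_\alpha\|_{L^2}^2\ge c\sum|c_\alpha|^2$ for all coefficients $c_\alpha$, where the sums run over $\fI:=\bigcup_\varsigma\fI_\varsigma$.
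\end{itemize}
\end{lemma}

\begin{lemma}[A cloud acts like a line]\label{lem:barrier}
There is $C_*>0$ such that the following holds for large $k$. Let $p$ be a polynomial of degree at most $m$, and let $v(z):=\log|p(1-1/z)|$. If $v(z_\alpha)\le0$ for all $\alpha\in\fI_\varsigma$, then
\[
v(x+\ri y_\varsigma/M)\le1\qquad\text{for real $x$ with }\ x_0\le|x|\le2,\qquad x_0:=\frac{C_*(1+mk^{1-d})}M .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:lower} assuming Lemmas \ref{lem:cloud} and \ref{lem:barrier}}

Let $m$ be the integer part of the right-hand side of \eqref{eq:low1} or \eqref{eq:low2}, with $c$ small. We may assume $m\ge1$. Taking $M_0$ large, we have $x_0\le1/4$. We first show that
\begin{equation}\label{eq:norming}
|p(0)|\le\re^2\max_{\alpha\in\fI}|p(1-1/z_\alpha)|\qquad\text{whenever }\deg p\le m .
\end{equation}
By homogeneity, it suffices to show that $v(1)\le2$ when $v\le0$ at all the $z_\alpha$. Note that $v$ is subharmonic on the Riemann sphere minus $\{0\}$, and that $v\le m\log(1/|z|)+O(1)$ near $0$.

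\paragraph{One cloud: the case \eqref{eq:low1}.} Pick $\varsigma\in\Sigma$ and put $y:=y_\varsigma/M$. Enlarging $C_*$, we may assume $|y|\le x_0$. Let $\Gamma$ be the union of the two segments in Lemma \ref{lem:barrier}. It is the preimage of the interval $[e_-,e_+]$ under the map $\upsilon$, where
\[
\upsilon(z):=\frac1{z(z-2\ri y)}=\frac1{(z-\ri y)^2+y^2},\qquad e_-:=\frac1{4+y^2},\qquad e_+:=\frac1{x_0^2+y^2}.
\]
Let $g$ be the Green function of the complement of $[e_-,e_+]$ with pole at infinity. The function $v-m\,g\circ\upsilon$ is subharmonic off $\Gamma$, since it is bounded above near $0$ and $2\ri y$. It is at most $1$ on $\Gamma$. By the maximum principle, $v(1)\le1+m\,g(\upsilon(1))$.

We have $|\nabla g(\upsilon)|=|(\upsilon-e_-)(\upsilon-e_+)|^{-1/2}$. The point $\upsilon(1)=(1-2\ri y)^{-1}$ satisfies
\[
|\Im\upsilon(1)|\le2|y|,\qquad\Re\upsilon(1)-e_-\ge\tfrac14,\qquad e_+-\Re\upsilon(1)\ge\tfrac1{4x_0^2}.
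\]
Integrating vertically from the interval gives $g(\upsilon(1))\le8|y|x_0$. Hence
\[
v(1)\le1+C\Big(\frac m{M^2}+\frac{m^2}{M^2k^{d-1}}\Big)\le2 .
\]

\paragraph{Two clouds: the case \eqref{eq:low2}.} Consider the rectangle
\[
\tfrac12\le\Re z\le\tfrac32,\qquad y_-/M\le\Im z\le y_+/M .
\]
It contains $z=1$, has height $b:=(y_+-y_-)/M$, and we call its centre $z_c$. By Lemma \ref{lem:barrier}, $v\le1$ on its horizontal sides. Chebyshev's bound on the growth of a polynomial away from a segment, applied to $z^mp(1-1/z)$, gives $v\le1+Cm$ on the whole rectangle.

The harmonic function $\Re\cosh(\pi(z-z_c)/(2b))$ is positive on the rectangle, at most $1$ at $z=1$, and at least $2^{-1/2}\cosh(\pi/(4b))$ on the vertical sides. The maximum principle gives
\[
v(1)\le1+Cm\,\re^{-\pi/(4b)}\le2 .
\]
This completes the proof of \eqref{eq:norming}.

\paragraph{A right-hand side for which GMRES stagnates.} By \eqref{eq:norming} and the Hahn--Banach theorem, there are numbers $\omega_\alpha$ with
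\[
\sum|\omega_\alpha|\le\re^2,\qquad p(0)=\sum\omega_\alpha\,p(1-1/z_\alpha)\quad\text{whenever }\deg p\le m .
\]
Let $f:=\sum\pm|\omega_\alpha|^{1/2}u_\alpha$. The average of $\|f\|_{H^1_k}^2$ over all choices of signs is $\sum|\omega_\alpha|\|u_\alpha\|_{H^1_k}^2$, so we can choose them such that $\|f\|_{H^1_k}\le Ck$. If $p(0)=1$, then Lemma \ref{lem:cloud}(c) and the Cauchy--Schwarz inequality give
\[
\|p(\cC)f\|_{L^2}^2\ge c\sum|\omega_\alpha|\,|p(1-1/z_\alpha)|^2\ge c\,\re^{-2}.
\]
Thus there is a constant $\eps_0>0$ such that, for all these $p$,
\begin{equation}\label{eq:stag}
\|p(\cC)f\|_{H^1_k}\ge k\|p(\cC)f\|_{L^2}\ge2\eps_0\|f\|_{H^1_k}.
\end{equation}

\paragraph{Discretisation.} Fix $k$ and $\delta$, and let $\cC_h$ be the operator on $V_h$ with matrix $\bA_1^{-1}\bA_2$. For the data $F=a_1(f,\cdot)$, the initial preconditioned residual is the Galerkin approximation $f_h$ of $f$. Quasi-optimality gives $\cC_h^jf_h\to\cC^jf$ in $\cH$ as $h\to0$, for $0\le j\le m$.

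The vectors $\cC f,\dots,\cC^mf$ are linearly independent, by \eqref{eq:stag} and the injectivity of $\cC$. So the distance from $f_h$ to the span of $\cC_hf_h,\dots,\cC_h^mf_h$ converges to the corresponding distance for $f$. By \eqref{eq:stag}, $\varrho_m(\cC_h)>\eps_0$ for small $h$; that is, $\cN(\eps_0)>m$. \qed

\medskip
The middle term of \eqref{eq:stag} shows that the theorem also holds in $L^2$, and hence for standard GMRES in the setting of Remark \ref{rem:variants}.

\subsection{Proof of Lemma \ref{lem:cloud}}

\paragraph{Step 1: notation and choice of rays.} For small real $t$ and $0<\ell<\sqrt{n_0}/2$, put
\begin{gather*}
q(r):=n_0+tV(r)-\frac{\ell^2}{r^2},\qquad S(t,\ell):=\int_{1/2}^1q^{1/2}\rd r,\\
P(t,\ell):=\partial_tS=\int_{1/2}^1\frac{V\rd r}{2q^{1/2}},\qquad J(\ell):=\int_{1/2}^1\frac{\psi\rd r}{2q^{1/2}} ,
\end{gather*}
where $J$ is needed only if $d=3$. Then $P(0,\cdot)=P_V$ and $\partial_\ell^2S<0$. Also $J>0$, and $J$ does not depend on $t$ because $\psi$ and $V$ have disjoint supports.

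Let $\gamma_-:=(n_0-\ell^2)^{1/2}$. Let $\gamma_+:=1$ in case (I) and $\gamma_+:=(1-\ell^2)^{1/2}$ in case (II). Then $0<\gamma_-<\gamma_+$, and we set
\[
\rho(\ell):=\operatorname{artanh}(\gamma_-/\gamma_+)>0,\qquad Y(t,\ell):=-\rho(\ell)/P(t,\ell).
\]

The function $Y(0,\cdot)$ is not constant on any interval where $P_V\ne0$. Otherwise $P_V$ would be a nonzero multiple of $\rho$ everywhere, by analyticity. In case (I) this is impossible, because $\rho\to\infty$ as $\ell\to0$ while $P_V$ stays bounded. In case (II) both functions are analytic in $\ell^2\in(-\infty,n_0/4)$, and $\rho\to\infty$ while $P_V\to0$ as $\ell^2\to-\infty$.

For each $\varsigma\in\Sigma$ we can therefore choose a compact interval $\mathcal L_\varsigma\subset(0,\sqrt{n_0}/2)$ on which $-P_V$ has sign $\varsigma$ and $\partial_\ell Y(0,\ell)\ne0$. Let $y_\varsigma$ be the value of $Y(0,\cdot)$ at its midpoint. Choose $s_0$ and $\delta_0$ so small that, for $|t|\le4\delta_0$ and $\ell\in\mathcal L_\varsigma$, the quantities $q$, $|P|$, $|\partial_\ell Y|$ and $|\partial_\ell^2S|$ are bounded away from zero, and
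\[
Y(t,\mathcal L_\varsigma)\supset[y_\varsigma-9s_0,\,y_\varsigma+9s_0].
\]

\paragraph{Step 2: the eigenvalues.} We seek $u=r^{-(d-1)/2}w(r)\,e_{l,\mu}$, where the $e_{l,\mu}$ are orthonormal on the unit sphere.
\begin{itemize}
\item If $d=2$, then $e_{l,\mu}$ is a multiple of $\re^{\ri l\vartheta}$, and we put $\mu:=l$, $\nu:=l$ and $\sigma:=0$.
\item If $d=3$, then $e_{l,\mu}$ is the spherical harmonic of degree $l$ and order $\mu\in[l/2,l]$, and we put $\nu:=l+1/2$ and $\sigma:=\kappa\mu^2/k^2$.
\end{itemize}
We use those $l$ for which $\ell:=\nu/k\in\mathcal L_\varsigma$. Write $z=x+\zeta/M$, with $x\in[-4,4]$ and $\zeta$ in a bounded subset of $\mathbb C$, and take $t=x\delta$ in $q$.

For $d=3$ we have $\nabla\cdot A\nabla=\Delta+\kappa k^{-1}\psi\,\partial_\vartheta^2$, where $\vartheta$ is the azimuth. So in both dimensions the equation with index $n_1+z\delta V$ becomes
\begin{equation}\label{eq:ode}
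w''+\Big(k^2q+k(\zeta V-\sigma\psi)+\frac1{4r^2}\Big)w=0\quad\text{on }(1/2,1),\qquad w(1/2)=0 .
\end{equation}
Define
\[
\Theta(r):=\int_{1/2}^r\Big(kq^{1/2}+\frac{\zeta V-\sigma\psi}{2q^{1/2}}\Big).
\]
The functions $q^{-1/4}\re^{\pm\ri\Theta}$ are bounded, satisfy the differential equation up to $O(1)$, and have a Wronskian of order $k$. By variation of constants and Gr\"onwall's inequality, the solution with $w'(1/2)=kq(1/2)^{1/4}$ satisfies
\begin{equation}\label{eq:wkb}
w=q^{-1/4}\sin\Theta+O(k^{-1}),\qquad k^{-1}w'=q^{1/4}\cos\Theta+O(k^{-1}),
\end{equation}
uniformly in all the parameters. This solution is entire in $\zeta$.

The condition at $r=1$ is
\[
w'(1)=\ri k\big(\gamma_++O(k^{-1})\big)w(1),
\]
with an error term independent of $\zeta$. In case (I) this is the impedance condition. In case (II), $w$ is a multiple of $r^{1/2}H^{(1)}_\nu(kr)$ on $[1,2]$, and the formula follows from Debye's expansion \cite[\S10.19(ii)]{DLMF}. That expansion also gives $|w|+k^{-1}|w'|\le C|w(1)|$ on $[1,2]$.

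We have $q(1)=\gamma_-^2$ and $\gamma_-\cos\Theta-\ri\gamma_+\sin\Theta=-\ri(\gamma_+^2-\gamma_-^2)^{1/2}\sin(\Theta+\ri\rho)$. The condition at $r=1$ therefore reads
\begin{equation}\label{eq:quant}
\sin\big(G(x)+\zeta P(x\delta,\ell)+\ri\rho(\ell)\big)=O(k^{-1}),\qquad G(x):=kS(x\delta,\ell)-\sigma J(\ell),
\end{equation}
where the error is holomorphic in $\zeta$. Note that $G'(x)=MP(x\delta,\ell)$, which has modulus comparable to $M$.

Let $L$ be a large integer, to be fixed in Step 3. Let $\fI_\varsigma$ be the set of triples $\alpha=(l,\mu,x)$ as above with $G(x)\in L\pi\mathbb Z$. For such a triple, Rouch\'e's theorem gives a root $\zeta_\alpha=\ri Y(x\delta,\ell)+O(k^{-1})$ of \eqref{eq:quant}. We obtain an eigenfunction $u_\alpha$, with radial part $w_\alpha$, and
\begin{equation}\label{eq:z}
z_\alpha=x+\frac{\ri Y(x\delta,\ell)+O(k^{-1})}M .
\end{equation}
By \eqref{eq:wkb}, $\|u_\alpha\|_{H^1_k}\le Ck$.

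\paragraph{Step 3: proof of (c).} Different pairs $(l,\mu)$ give orthogonal functions, and the intervals $\mathcal L_\pm$ are disjoint. So we may fix $(l,\mu)$. List its values of $x$ as $x_1<x_2<\cdots$. There are $O(k)$ of them, and $M|x_i-x_j|\ge cL|i-j|$.

Fix a smooth function $\phi\not\equiv0$ with $0\le\phi\le1$, supported in an interval where $|V|\ge1/2$. The term $\sigma\psi$ does not contribute to $\Theta$ there. Thus, on $\supp\phi$,
\[
w_i=a_i^+\re^{\ri k\varphi_i}+a_i^-\re^{-\ri k\varphi_i}+O(k^{-1}),\qquad\varphi_i(r):=\int_{1/2}^rq_i^{1/2},
\]
where $q_i$ is $q$ at $t=x_i\delta$. For large $k$, the amplitudes $a_i^\pm$ are bounded in $C^2$ and bounded below in modulus, with constants independent of $L$ and $\kappa$. Moreover
\[
k(\varphi_i-\varphi_j)'=M(x_i-x_j)\,\frac V{q_i^{1/2}+q_j^{1/2}},
\]
and the last fraction is bounded in $C^2$ and bounded away from zero on $\supp\phi$.

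Consider the Gram matrix, in $L^2(\phi\rd r)$, of the functions $a_i^+\re^{\ri k\varphi_i}+a_i^-\re^{-\ri k\varphi_i}$. Integrating by parts twice, its off-diagonal entries are at most $C(L|i-j|)^{-2}+Ck^{-2}$ in modulus, and its diagonal entries are at least $c$. We now fix $L$ so large that, for large $k$, this matrix is bounded below by $c/2$.

The $O(k^{-1})$ remainders change the norm of $\sum c_iw_i$ by at most $Ck^{-1/2}(\sum|c_i|^2)^{1/2}$. Hence $\int\phi\,|\sum c_iw_i|^2\rd r\ge c'\sum|c_i|^2$ for large $k$, which proves (c).

Having fixed $L$, we require for $d=3$ that $\kappa\ell^2J(\ell)\ge4L\pi$ on each $\mathcal L_\varsigma$. Then, as $\mu$ runs through the integers in $[l/2,l]$, the number $\sigma J(\ell)$ increases in steps comparable to $1/k$ across a bounded interval of length at least $2L\pi$.

\paragraph{Step 4: proof of (a).} Write $z_*=x_*+\ri y_*/M$. The integers $l$ with $|Y(x_*\delta,\ell)-y_*|\le s/4$ form an interval $\mathcal J$ of length comparable to $ks$. Suppose that $l\in\mathcal J$ and
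\begin{equation}\label{eq:hit}
\dist\big(G(x_*),L\pi\mathbb Z\big)\le c_0s ,
\end{equation}
with $c_0$ a small constant. Then $G(x)\in L\pi\mathbb Z$ for some $x$ with $|x-x_*|\le s/(4M)$. Since $|x-x_*|\delta\le1/k$, \eqref{eq:z} gives $|z_\alpha-z_*|\le s/M$ for large $k$. It remains to count the pairs $(l,\mu)$ that satisfy \eqref{eq:hit}.

If $d=3$, then for each $l\in\mathcal J$ at least $cks$ values of $\mu$ satisfy \eqref{eq:hit}, by the last sentence of Step 3. This gives at least $ck^2s^2$ pairs.

If $d=2$, the function $\Phi(l):=kS(x_*\delta,l/k)/(L\pi)$ has second derivative comparable to $-1/k$. Van der Corput's second-derivative estimate \cite[Chapter 1, Theorem 2.7]{KN} gives
\[
\Big|\sum_{l\in\mathcal J}\re^{2\pi\ri j\Phi(l)}\Big|\le C(jk)^{1/2}\qquad\text{for }1\le j\le k .
\]
By the Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} with $k^{1/3}$ terms, the number of $l\in\mathcal J$ that satisfy \eqref{eq:hit} is $2c_0s|\mathcal J|/(L\pi)+O(k^{2/3})$. This is at least $cks^2$, because $ks^2\ge k^{4/5}$.

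\paragraph{Step 5: proof of (b).} Suppose that $(l,\mu,x)$ and $(l',\mu',x')$ both give points of the disc. By \eqref{eq:z}, both $M|x-x'|$ and $|Y(x\delta,\ell)-Y(x'\delta,\ell')|$ are $O(s+k^{-1})$. Since $|x-x'|\delta=O(k^{-1})$ and $|\partial_\ell Y|\ge c$, only $O(1+ks)$ values of $l$ occur.

If $d=3$ and $l=l'$, then $(\sigma-\sigma')J(\ell)$ lies within $O(s+k^{-1})$ of $L\pi\mathbb Z$. So $O(1+ks)$ values of $\mu$ occur for each $l$. Finally, $O(1)$ values of $x$ occur for each $(l,\mu)$. \qed

\subsection{Proof of Lemma \ref{lem:barrier}}

We may assume $m\ge1$ and $p\not\equiv0$. Put $K:=k^{d-1}$. The first step is a minimum-modulus estimate in the spirit of Cartan's lemma. The other two steps apply it, first to get a rough bound and then to improve that bound.

\paragraph{Step 1: a local estimate.} \emph{There are $c_1,C_1>0$ with the following property. Let $z_*$ and $s$ be as in Lemma \ref{lem:cloud}(a). Suppose that the disc $|z-z_*|\le4s/M$ does not contain $0$, and that $v\le v(z_*)+E$ on it, where $0\le E\le c_1Ks^2$. Then}
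\begin{equation}\label{eq:local}
v(z_*)\le C_1E\log(1/s).
\end{equation}

We may assume that $v(z_*)$ is finite. Use the coordinate $\omega=M(z-z_*)$. Let $\theta_1,\dots,\theta_N$ be the zeros of $p(1-1/z)$ in $|\omega|<2s$, with multiplicity. Jensen's formula gives $N\le E/\log2$.

Divide $p(1-1/z)$ by the Blaschke factors of these zeros for the disc $|\omega|<2s$. The logarithm of the modulus of the quotient is harmonic, is at most $v(z_*)+E$, and is at least $v(z_*)$ at the centre. By Harnack's inequality it is at least $v(z_*)-2E$ on $|\omega|\le s$. There each Blaschke factor has modulus at least $|\omega-\theta_i|/(3s)$. Hence
\begin{equation}\label{eq:minmod}
v\ge v(z_*)-2E-\sum_{i=1}^N\Big(\log\frac3s+\log^+\frac{s^2}{|\omega-\theta_i|}\Big)\qquad\text{for }|\omega|\le s .
\end{equation}

Let $\fI'$ consist of the $\alpha\in\fI_\varsigma$ whose points $\omega_\alpha:=M(z_\alpha-z_*)$ lie in $|\omega|\le s$ and are at distance at least $1/k$ from every $\theta_i$. By parts (a) and (b) of Lemma \ref{lem:cloud},
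\[
|\fI'|\ge cKs^2-CN\ge cKs^2/2
\]
if $c_1$ is small. By (b) again, for each $i$,
\[
\sum_{\alpha\in\fI'}\log^+\frac{s^2}{|\omega_\alpha-\theta_i|}\le C\int_{1/k}^{s^2}(kr)^{d-1}\frac{\mathrm dr}r\le CKs^2 .
\]
Now average \eqref{eq:minmod} over $\fI'$, where $v\le0$. This gives $v(z_*)\le2E+N(\log(3/s)+C)$, and \eqref{eq:local} follows.

\paragraph{Step 2: a rough bound.} Let $z_0:=x+\ri y_\varsigma/M$ with $x_0\le X:=|x|\le2$. \emph{If $C_*$ is large, then}
\begin{equation}\label{eq:rough}
v\le\frac{Cm}{MX}\quad\text{on }|z-z_0|\le8s_0/M ,
\end{equation}
\emph{with $C$ independent of $C_*$.}

Use the coordinate $\omega=\xi+\ri\eta=(z-z_0)/X$ on the square $Q:=\{|\xi|,|\eta|\le1/2\}$. There $X/2\le|z|\le3X$. Let $v_0$ be the maximum of $v$ on the segment $\{|\xi|\le1/8,\ \eta=0\}$. Chebyshev's growth bound for the polynomial $z^mp(1-1/z)$ gives $v\le v_0+B_0m$ on $Q$, with $B_0$ an absolute constant.

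Let $\phi(\omega):=|\eta|+\xi^2-\eta^2$ and $B:=22B_0$, and maximise $v-Bm\phi$ over $Q$. The maximum is at least $v_0-Bm/64$, so it is not attained where $\phi\ge1/16$. In particular it is not attained on $\partial Q$, where $\phi\ge1/4$. The function $v-Bm\phi$ is subharmonic in the upper and lower halves of $Q$. So the maximum is attained at a real point $\xi_*$, and $|\xi_*|<1/4$.

Since $\phi$ has Lipschitz constant at most $2$, and $\phi\ge0=\phi(0)$, we obtain for $\omega\in Q$ that
\begin{equation}\label{eq:lip}
v(\omega)\le v(\xi_*)+2Bm|\omega-\xi_*|,\qquad v(\omega)\le v(\xi_*)+2Bm|\omega| .
\end{equation}
By the first inequality, Step 1 applies at the point $\xi_*$ with $s=s_0$ and $E=8Bms_0/(MX)$. Indeed $MX\ge C_*(1+m/K)$, so for large $C_*$ the disc lies in $Q$ and $E\le c_1Ks_0^2$. Hence $v(\xi_*)\le Cm/(MX)$. The second inequality in \eqref{eq:lip} now gives \eqref{eq:rough}.

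\paragraph{Step 3: iteration on shrinking discs.} For $j\ge1$ put
\[
s_j:=\frac{s_0}{j^2},\qquad r_j:=4\sum_{i\ge j}s_i\le8s_0,\qquad U_j:=\max_{|z-z_0|\le r_j/M}\max\{v(z),0\}.
\]
By \eqref{eq:rough}, $U_1\le CK/C_*$.

Suppose that $s_j\ge k^{-1/10}$ and $U_j\le c_1Ks_j^2$. Let $|z_*-z_0|\le r_{j+1}/M$ and $v(z_*)>0$. Step 1 applies at $z_*$ with $s=s_j$ and $E=U_j-v(z_*)$. Rearranging \eqref{eq:local} gives
\[
U_{j+1}\le(1-\eps_j)U_j,\qquad\eps_j:=\frac1{1+C_1\log(1/s_j)} .
\]
The products $\Pi_j:=\prod_{i<j}(1-\eps_i)$ satisfy $\Pi_j\le\exp(-c(j-1)/\log(j+1))$, so $\sup_jj^4\Pi_j<\infty$. Choose $C_*$ so large that $U_1\sup_jj^4\Pi_j\le c_1Ks_0^2$. By induction,
\[
U_j\le\Pi_jU_1\le c_1Ks_j^2\qquad\text{as long as }s_j\ge k^{-1/10}.
\]
For large $k$ this covers $j=\lfloor\log^2k\rfloor$. For that $j$,
\[
v(z_0)\le U_j\le Ck^{d-1}\exp\big(-c\log^2k/\log\log k\big)\le1,
\]
which proves the lemma. \qed

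\end{document}
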